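\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\def \Z {\mathbb Z}
\def \dd {\mathbf d}

\title{Decomposing complete equipartite graphs into paths\\ via alternating sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_m[n]$ be the complete equipartite graph with $m$ parts of size $n$. If its edges can be partitioned into paths of length $k$, then $k$ divides the number of edges, $k<mn$, and $k\leq (m-1)n$ whenever the degree $(m-1)n$ is odd.

In this paper, we use \emph{alternating sums of increasing sequences} to prove that these conditions are always sufficient. Complete solutions were previously available only for $n=1$ and for graphs with at most five parts.

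Furthermore, for $m\geq 6$ and $\lambda(m-1)n$ even, we show that the $\lambda$-fold of $K_m[n]$ decomposes into paths of arbitrarily prescribed lengths not exceeding $mn-8$, provided that they add up to the number of edges. All the new decompositions are built explicitly.
\end{abstract}

\section{Introduction}
In \cite{T}, Tarsi determined when a complete multigraph decomposes into paths of a given length. He also conjectured that the lengths of the paths can be prescribed arbitrarily, and this was proved by Bryant \cite{B}. The problem with a fixed length has since been studied for complete bipartite and multipartite graphs, see for instance \cite{BCS4,BCS35,LLL,P,Tr}. Here we solve it for all complete equipartite graphs.

We write $K_m[n]$, with $m\geq2$, for the complete multipartite graph having $m$ parts of size $n$, and $^\lambda\Gamma$ for the graph obtained by repeating each edge of $\Gamma$ exactly $\lambda$ times. A \emph{$k$-path} is a path with $k\geq1$ edges. A \emph{decomposition} of $\Gamma$ is a set of subgraphs whose edge-sets partition $E(\Gamma)$.

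In a path decomposition, every vertex of odd degree is an end of some path. Hence, when $(m-1)n$ is odd, a path decomposition of $K_m[n]$ has at least $mn/2$ members. It follows that a decomposition of $K_m[n]$ into $k$-paths can exist only if
\begin{equation}\label{nec}
\begin{aligned}
 &\textstyle k \text{ divides } \binom m2 n^2,\quad k<mn,\quad\text{and}\\
 &k\leq (m-1)n \text{ when $(m-1)n$ is odd}.
\end{aligned}
\end{equation}
We call \eqref{nec} \emph{the necessary conditions}. The following theorem gathers results of Tarsi, of Parker, and of Billington, Cavenagh and Smith.

\begin{theorem}\label{known}
If \eqref{nec} holds, then $K_m[n]$ decomposes into $k$-paths in each of the following cases:
\begin{enumerate}
\item $n=1$ {\rm\cite{T}};
\item $m=2$ {\rm\cite{P}};
\item $m\in\{3,5\}$ {\rm\cite{BCS35}};
\item $m=4$ and $n$ is even {\rm\cite{BCS4}}.
\end{enumerate}
\end{theorem}

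To the best of our knowledge, the problem was open for every $m\geq 6$. In Sections \ref{sec:even} and \ref{sec:odd} we settle all the remaining cases, and thus obtain our main result.

\begin{theorem}\label{main}
There exists a decomposition of $K_m[n]$ into $k$-paths if and only if the necessary conditions \eqref{nec} hold.
\end{theorem}

When the degree is even, our constructions do not require the paths to have the same length. More precisely, in Section \ref{sec:slow} we prove the following.

\begin{theorem}\label{lengths}
Let $m\geq6$ and $n\geq2$, and let $\lambda(m-1)n$ be even. If $k_1,\ldots,k_t$ are positive integers, each at most $mn-8$, whose sum is $\lambda\binom m2n^2$, then $^\lambda K_m[n]$ decomposes into paths of lengths $k_1,\ldots,k_t$.
\end{theorem}

Since no path is longer than $mn-1$, the bound in Theorem \ref{lengths} is best possible up to an additive constant. For $n=1$, the corresponding bound in \cite{T} is $m-3$.

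The starting point is an idea of Mella and Traetta \cite{MT}. To build simple generalized Heffter arrays, they arrange the entries increasingly and let the signs alternate: the partial sums are then distinct, \emph{whichever entries are present}. They deduce decompositions of circulant graphs into full orbits of paths, whose lengths are therefore at most half the degree. We use the same freedom to omit entries in order to reach paths of every admissible length. For even degree, we omit the differences that occur inside a part, and bridge each omission through a vertex of one distinguished part. For odd degree, we also omit a set of odd differences, whose edges are arranged into one long trail.

Several other ingredients are classical. The alternating sums of $1,2,3,\ldots$ give Walecki's Hamilton cycles (see \cite{A}), and cutting the resulting Euler tour into paths is the method of \cite{T}. The symmetric paths of Section \ref{sec:terms} are modelled on the central cycles of Alspach and Gavlas \cite{AG}. The doubling of paths in Lemma \ref{degree} is a variant of H\"aggkvist's lemma \cite{H}. The cycles $O_a$ of Section \ref{sec:odd} are the standard Hamilton cycles of a complete bipartite graph (see \cite{LA}).

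\section{Terminology and notation}\label{sec:terms}
Throughout the paper,
\[
N=mn\qquad\text{and}\qquad \Delta=(m-1)n
\]
denote the order and the degree of $K_m[n]$. We write $[a,b]$ for the set of integers from $a$ to $b$. An edge $\{y,y+\delta\}$ with ends in $\Z_v$, where $1\leq\delta\leq v/2$, has \emph{difference} $\delta$. The \emph{translate} $P+x$ of a graph $P$ is obtained by adding $x$ to each of its vertices in $\Z_v$ and fixing any others. If $u_0,u_1,\ldots$ are the successive vertices of a trail, we say that it visits $u_\tau$ at \emph{time} $\tau$.

\subsection{Alternating sums}
Given an increasing sequence $\dd=(\delta_1,\ldots,\delta_t)$ of positive integers, let
\[
Z(\dd)=(c_0,\ldots,c_t),\quad\text{where } c_0=0 \text{ and } c_i=c_{i-1}+(-1)^{i+1}\delta_i .
\]
The next lemma is essentially \cite[Lemma 4.1]{MT}.

\begin{lemma}\label{alt}
We have $\cdots<c_4<c_2<c_0<c_1<c_3<\cdots$. Furthermore, if $v>\delta_t$, then $Z(\dd)$ is a path on $\Z_v$.
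\end{lemma}
\begin{proof}
The inequalities follow from $c_i-c_{i-2}=(-1)^{i+1}(\delta_i-\delta_{i-1})$. All the $c_i$ lie between $c_{t-1}$ and $c_t$, which differ by $\delta_t<v$. Hence they are distinct modulo $v$.
\end{proof}

The \emph{zigzag} of $\Z_v$ is $(z_0,\ldots,z_{v-1})=Z(1,2,\ldots,v-1)=(0,1,-1,2,-2,\ldots)$. Since $z_i=(-1)^{i+1}\lceil i/2\rceil$, the following hold in $\Z_v$:
\begin{enumerate}
\item[(Z1)] $z_i-z_{i-1}=(-1)^{i+1}i$, and for even $v$ these are all the nonzero elements;
\item[(Z2)] for each $i$, we have $z_i-1=z_j$ for some $j\geq i-2$;
\item[(Z3)] if $v$ is even, then $z_{v-1-i}=z_i+v/2$.
\end{enumerate}

\subsection{Symmetric paths}
Let $S\subseteq[1,h-1]$ and $b=|S|$. A path $(c_0,\ldots,c_{2b+1})$ on $\Z_{2h}$ is \emph{$S$-symmetric} if $c_0=0$, the differences of its first $b$ edges form the set $S$, and $c_{2b+1-i}=c_i+h$ for all $i$. We let $Z_S=Z(\dd)$, where $\dd$ lists $S\cup\{h\}\cup\{2h-\delta\mid\delta\in S\}$ in increasing order.

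\begin{lemma}\label{sym}
\begin{enumerate}
\item $Z_S$ is $S$-symmetric, and its terms, as integers, lie in $[1-h,h]$.
\item If $Z$ is $S$-symmetric and $X$ is a complete set of residues modulo $h$, then the paths $Z+x$, for $x\in X$, partition the edges with difference in $S\cup\{h\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{alt}, $Z_S$ is a path. Its middle step is $\pm h$, and for $i\leq b$ its steps $i$ and $2b+2-i$ are opposite modulo $2h$. Thus it is $S$-symmetric. Its largest term $c_{2b+1}$ is congruent to $h$ and lies in $[1,2h-1]$, so it equals $h$. Its smallest term is $h-\delta_{2b+1}>-h$.

For the second part, note that $Z$ has one edge of difference $h$, and two edges $e$ and $e+h$ of each difference in $S$.
\end{proof}

\section{Slow Hamilton decompositions}\label{sec:slow}
In this section, we decompose $K_m[n]$ into Hamilton cycles, each of which visits the vertices in nearly the same order as the previous one.

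\begin{defn}
Let $H_0,\ldots,H_{t-1}$ be Hamilton cycles that decompose a graph $\Gamma$ of order $N$, each written as a sequence starting at the same vertex. Let $p_x(u)\in[0,N-1]$ be the position of $u$ in $H_x$. The decomposition is \emph{$d$-slow} if $p_{x+1}(u)\geq p_x(u)-d$ for every vertex $u$ and every $x$, with subscripts modulo $t$.
\end{defn}

\begin{lemma}\label{cut}
If $\Gamma$ has order $N$ and a $d$-slow decomposition, then $^\lambda\Gamma$ decomposes into paths of any given lengths which are less than $N-d$ and sum to $\lambda|E(\Gamma)|$.
\end{lemma}
\begin{proof}
Traverse $H_0,\ldots,H_{t-1}$ in turn, $\lambda$ times over. This gives an Euler tour of $^\lambda\Gamma$ in which successive visits to $u$ are $N+p_{x+1}(u)-p_x(u)\geq N-d$ steps apart. Cut the tour into pieces of the given lengths.
\end{proof}

For the rest of the section, let $m\geq6$, $n\geq2$ and $q=m-1$. One part of $K_m[n]$ will be $\{\infty_0,\ldots,\infty_{n-1}\}$, and all cycles start at $\infty_0$. In Lemmas \ref{double} and \ref{two}, the other parts are the residue classes modulo $q$ in $\Z_\Delta$.

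\begin{lemma}\label{double}
The graph $^2K_m[n]$ has a $3$-slow decomposition. Furthermore, $K_m[2]$ decomposes into $k$-paths whenever $k\leq 2m-4$ divides its number of edges.
\end{lemma}
\begin{proof}
Take the cycle $(\infty_0,z_0,\ldots,z_{\Delta-1})$, where $(z_i)$ is the zigzag of $\Z_\Delta$. Insert $\infty_j$ between $z_{jq-1}$ and $z_{jq}$ for each $j\in[1,n-1]$, and call the result $H$. By (Z1), the cycles $H_x=H+x$, for $x\in\Z_\Delta$, cover every edge of $K_m[n]$ twice.

The position of $u$ in $H_{x+1}$ is that of $u-1$ in $H_x$. By (Z2), the index in the zigzag drops by at most $2$, and two consecutive steps contain at most one inserted vertex. Hence the decomposition is $3$-slow.

If $n=2$, then $H_{x+q}$ is the reverse of $H_x$ by (Z3). Therefore $H_0,\ldots,H_{q-1}$ decompose $K_m[2]$. Traversing them once in this order, we argue as in Lemma~\ref{cut}.
\end{proof}

\begin{lemma}\label{two}
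If $\Delta\equiv2\pmod4$, then $K_m[n]$ has a $6$-slow decomposition.
\end{lemma}
\begin{proof}
Write $\Delta=2w$, so that $w\geq5$ is odd. We define integers $y_0,\ldots,y_{2w-1}$ so that each set $\{y_0,\ldots,y_i\}$ is an interval. Let $y_0=0$ and $y_1=1$. For $i\geq2$, the term $y_i$ extends the interval
\begin{enumerate}
\item at the same end as $y_{i-1}$, if $q\mid i$ and $i\neq w$;
\item at the opposite end, otherwise.
\end{enumerate}
Thus $|y_i-y_{i-1}|$ equals $1$ in the first case and $i$ in the second. We claim that
\begin{equation}\label{mirror}
y_{2w-1-i}\equiv y_i+w\pmod{2w}.
\end{equation}
Indeed, $y_w\equiv y_{w-1}+w$, and the terms from $y_w$ onwards fill the arc $\{y_0,\ldots,y_{w-1}\}+w$ of $\Z_{2w}$ from its ends inwards. Since $q\mid w+j$ if and only if $q\mid w-j$, they retrace the first $w$ terms in reverse.

Let $H$ be obtained from $(\infty_0,y_0,\ldots,y_{2w-1})$ by inserting $\infty_j$ between $y_{jq-1}$ and $y_{jq}$, for $j\in[1,n-1]$. We take the cycles $H,H+2,\ldots,H+(2w-2)$. For each $\delta<w$ with $q\nmid\delta$, the cycle $H$ has exactly two edges of difference $\delta$, and by \eqref{mirror} they have the form $e$ and $e+w$. As $w$ is odd, their even translates give each edge of difference $\delta$ once. If $q\nmid w$, the same holds for the single edge of difference $w$. The two neighbours of each $\infty_j$ differ by $1$ or $w$, so they have opposite parity, and each edge at $\infty_j$ is covered once. Hence we have a decomposition.

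It remains to show that two vertices differing by $2$ have positions in $H$ differing by at most $6$. By \eqref{mirror}, we may assume that the earlier one is some $y_i$ with $i<w$. The claim is clear for the pair $\{1,-1\}$. Otherwise, the later vertex lies two places further out than $y_i$. Since $q\geq5$, at most one of $i+1,\ldots,i+5$ is a multiple of $q$. So $y_{i+1},\ldots,y_{i+5}$ extend each end of the interval at least twice, and at most one vertex is inserted in these five steps. The claim follows.
\end{proof}

\begin{lemma}\label{four}
If $\Delta\equiv0\pmod4$, then $K_m[n]$ has a decomposition which is $6$-slow when $m$ is odd, and $7$-slow when $m$ is even.
\end{lemma}
\begin{proof}
Write $\Delta=2w$, so that $w$ is even. Let the vertices other than the $\infty_j$ be the pairs $(y,\epsilon)\in\Z_w\times\Z_2$.
\begin{itemize}
\item If $m$ is odd, set $r=q/2$. Two pairs lie in the same part when they have the same $\epsilon$ and the same $y$ modulo $r$. Here $w/r=n$.
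\item If $m$ is even, set $r=q$. Two pairs lie in the same part when they have the same $y$ modulo $r$. Here $w/r=n/2$ and $4\mid n$.
\end{itemize}
If $n$ is even, then $r\mid w/2$. If $n$ is odd, then $m$ is odd, $r$ is even, and $w/2\pm r/2$ are consecutive multiples of $r$. In the latter case, we call \emph{central} the integers strictly between these two multiples.

For $x\in[0,w-1]$, let $J_x$ consist of those $i\in[1,w-1]$ with $r\nmid i$ such that
\begin{enumerate}
\item $i$ is not central, and either $i<w/2$ is odd or $i>w/2$ is even; or
\item $i$ is central, and either $i$ is odd and $x<w/2$, or $i$ is even and $x\geq w/2$.
\end{enumerate}
No two elements of $J_x$ are consecutive. Moreover, reading $x+w/2$ modulo $w$,
\begin{equation}\label{one}
\text{if $r\nmid i$, exactly one of $i\in J_x$ and $w-i\in J_{x+w/2}$ holds.}
\end{equation}

\paragraph{1. The cycles.}
Let $(z_i)$ be the zigzag of $\Z_w$. For a fixed $x$, set $u_i^\epsilon=(z_i+x,\epsilon)$, and call $\{u_i^0,u_i^1\}$ \emph{column} $i$. In the cyclic sequence
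\[
u_0^0,\,u_0^1,\,u_1^0,\,u_1^1,\,\ldots,\,u_{w-1}^0,\,u_{w-1}^1
\]
interchange $u_{i-1}^1$ and $u_i^0$ for each $i\in J_x$. Call column $i$ \emph{free} if $i,i+1\notin J_x$. The pairs of consecutive terms are then:
\begin{enumerate}
\item[$(a)$] $u_{i-1}^1u_i^0$, for all $i\in[1,w-1]$;
\item[$(b)$] $u_{i-1}^0u_i^0$ and $u_{i-1}^1u_i^1$, for $i\in J_x$;
\item[$(c)$] $u_i^0u_i^1$, for each free column $i$;
\item[$(d)$] the closing pair $u_{w-1}^1u_0^0$.
\end{enumerate}
We obtain $H_x$ by inserting $\infty_0$ in pair $(d)$, and the other $\infty_j$ in the pairs listed below. Each $\infty_j$ is inserted at the same place for all $x$.

If $n$ is even, then $J_x$ does not depend on $x$ and has $(w-w/r)/2$ elements, so there are $w/r$ free columns. For even $m$, we use all the $n/2$ pairs $(c)$, and the $n/2-1$ pairs $(a)$ with $r\mid i$. For odd $m$, we use all but one of the $n$ pairs $(c)$.

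If $n$ is odd, consider the $r$ columns $i\in[w/2-r/2,\,w/2+r/2-1]$. None of them is free when $x<w/2$, and exactly the first and the last are free when $x\geq w/2$. The set $J_x$ has $(n-1)(r-1)/2$ noncentral elements. Hence exactly $n-1$ of the other $(n-1)r$ columns are free, and these do not depend on $x$. We use their pairs $(c)$.

\paragraph{2. The $H_x$ form a decomposition.}
The two neighbours of $\infty_j$ have different second coordinates, so each edge at $\infty_j$ is covered once. By (Z1), the pairs $(a)$ cover each $\{(y,1),(y',0)\}$ with $y\neq y'$ once. We have inserted a vertex in exactly those which are not edges of $K_m[n]$.

By (Z1) and (Z3), each $\{y,y'\}\subset\Z_w$ with $y\ne y'$ arises as $\{z_{i-1}+x,z_i+x\}$ for exactly two choices, of the form $(i,x)$ and $(w-i,x+w/2)$. So, by \eqref{one}, the pairs $(b)$ cover each edge $\{(y,\epsilon),(y',\epsilon)\}$ of $K_m[n]$ once.

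Finally, $\{(y,0),(y,1)\}$ is an edge only when $m$ is odd. For even $n$, these edges are covered once by the one remaining pair $(c)$. For odd $n$, they are covered once by the two remaining pairs $(c)$ as $x$ runs over $[w/2,w-1]$, since the first coordinates of those two columns differ by $w/2$, by (Z3).

\paragraph{3. The decomposition is slow.}
The $\infty_j$ do not change position. If they are disregarded, then $u_i^0$ has position $2i$ or $2i-1$, and $u_i^1$ has position $2i+1$ or $2i+2$. In each case the second value occurs only if column $i$ is not free. The number of $\infty_j$ preceding $u_i^\epsilon$ does not depend on $x$.

By (Z2), a vertex in column $i$ of $H_x$ lies in a column $j\geq i-2$ of $H_{x+1}$. If $j>i$ its position does not drop, and if $j=i-1$ it drops by at most $5$. Let $j=i-2$. Disregarding the inserted vertices, the drop is at most $5$. Between $u_{i-2}^\epsilon$ and $u_i^\epsilon$ there lie at most two vertices inserted in pairs $(c)$, namely in columns $i-2+\epsilon$ and $i-1+\epsilon$. If the drop just considered equals $5$, then one of these two columns is not free in $H_x$ or in $H_{x+1}$, and so it carries no inserted vertex. This gives a total of at most $6$. When $m$ is even, there is in addition at most one vertex inserted in a pair $(a)$, and the total is at most $7$.
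\end{proof}

\begin{ex}
Let $m=7$ and $n=2$. Then $w=6$, $r=3$, the zigzag is $(0,1,5,2,4,3)$, and $J_x=\{1,4\}$. Writing $y_\epsilon$ for $(y,\epsilon)$, we may take
\[
H_0=(\infty_0,\,0_0,\,1_0,\,0_1,\,1_1,\,5_0,\,\infty_1,\,5_1,\,2_0,\,4_0,\,2_1,\,4_1,\,3_0,\,3_1).
\]
Adding $0,1,\ldots,5$ to the first coordinates gives a $6$-slow decomposition of $K_7[2]$.
\end{ex}

Theorem \ref{lengths} now follows from Lemma \ref{cut}. We use Lemma \ref{two} or Lemma \ref{four} when $\Delta$ is even, and Lemma \ref{double} when $\lambda$ is even.

\section{Graphs of even degree}\label{sec:even}
Theorem \ref{lengths} leaves only the seven largest values of $k$. We will see that divisibility disposes of most of them, but the length $k=\Delta$ needs its own construction.

\begin{lemma}\label{degree}
If $n$ is even, then $K_m[n]$ decomposes into $\Delta$-paths.
\end{lemma}
\begin{proof}
Let $\Gamma=K_m[n/2]$ have vertex-set $\Z_{N/2}$, its parts being the residue classes modulo $m$. We view $K_m[n]$ as the graph on $\Z_{N/2}\times\Z_2$ in which $(u,\epsilon)$ and $(v,\epsilon')$ are adjacent when $uv\in E(\Gamma)$. Let $\dd$ list increasingly the integers in $[1,N/2-1]$ not divisible by $m$. By Lemma \ref{alt}, $Z(\dd)$ is a path of $\Gamma$ of length $\ell=\Delta/2$.

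Let $\ell$ be even. The $i$-th and the $(\ell+1-i)$-th edge of $Z(\dd)$ have the same difference. Hence its $N/2$ translates cover each edge of $\Gamma$ once in an odd place and once in an even place. In each translate, replace every edge $uv$ in an odd place by the path $((u,0),(v,1),(u,1),(v,0))$, and every edge $uv$ in an even place by the edge $\{(u,0),(v,0)\}$. The resulting $2\ell$-paths decompose $K_m[n]$.

Let $\ell$ be odd. Then $N/4$ is the middle term of $\dd$, and by Lemma \ref{sym} the graph $\Gamma$ decomposes into $\ell$-paths. Given one of them, say $(v_0,\ldots,v_\ell)$, and $\eta\in\Z_2$, take the edges
\[
\{(v_{i-1},\epsilon),(v_i,\epsilon+\eta)\}\quad\text{and}\quad\{(v_{\ell-1},\epsilon),(v_\ell,\eta)\},\qquad i\in[1,\ell-1],\ \epsilon\in\Z_2 .
\]
They form a $2\ell$-path, and all the paths so obtained decompose $K_m[n]$.
\end{proof}

\begin{theorem}\label{even}
Let $m\geq6$, $n\geq2$, and let $\Delta$ be even. If \eqref{nec} holds, then $K_m[n]$ decomposes into $k$-paths.
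\end{theorem}
\begin{proof}
Set $s=N-k$. By Lemmas \ref{cut}--\ref{four}, the result holds in the following cases:
\begin{enumerate}
\item[$(i)$] $s\geq8$;
\item[$(ii)$] $s=7$, unless $m$ is even and $4\mid n$;
\item[$(iii)$] $n=2$ and $s\geq4$.
\end{enumerate}
Assume that $s\leq7$. Let $t=N\Delta/(2k)$ be the required number of paths, and set $f=2t-\Delta-s$. Then $f\equiv s\pmod2$, and $s+f>0$ because $k<N$. The equation $2t(N-s)=N\Delta$ becomes
\begin{equation}\label{arith}
n(s+fm)=s(s+f).
\end{equation}

If $f=0$, then $s=n$, so $k=\Delta$ and $N=2t$. As $N$ and $\Delta$ are both even, so is $n$, and Lemma \ref{degree} applies.

If $f<0$, then \eqref{arith} gives $s>|f|m\geq6$. Hence $(s,f,m,n)=(7,-1,6,42)$, which falls under $(ii)$.

If $f>0$, then $mn=s+s(s-n)/f$, and in particular $s>n$. When $n=2$, the value $s=3$ would give $mn\leq6$, so $(iii)$ applies. Let $n\geq3$. If $s\leq6$, then $f\equiv s\pmod 2$ yields $mn\leq15$, a contradiction. Hence $s=7$, and $(ii)$ applies unless $n=4$ and $m$ is even. But $4m=7+21/f$ and $m\geq6$ force $m=7$.
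\end{proof}

\section{Graphs of odd degree}\label{sec:odd}
In this section, $m\geq4$ is even, $n\geq3$ is odd, and $N=2h$. We take $\Z_N$ as the vertex-set of $K_m[n]$, the parts being the residue classes modulo $m$. The differences of its edges are $h$ and the elements of
\[
D=\{\delta\in[1,h-1] \mid m\nmid\delta\}.
\]
Note that $D$ contains $2$ and every odd number below $h$, and that $\Delta=2|D|+1$.

For an odd integer $a$, let $O_a$ be the Hamilton cycle which, at time $\tau$, visits
\begin{equation}\label{time}
\tau\ \text{ if $\tau$ is even},\qquad \tau+a+1\ \text{ if $\tau$ is odd}.
\end{equation}
It joins each even vertex $y$ to $y+a$ and $y+a+2$. For an even $p\in[0,h]$, let $B_p$ be the graph formed by the edges of differences $1,3,\ldots,p-1$. Then $B_p$ is decomposed by the cycles $O_a$ with $a=1-p,\,5-p,\,\ldots,\,p-3$.

Let $T_p$ be the trail which starts at $0$ and traverses these cycles in increasing order of $a$. If $h$ is even and $O_{a_0}$ is one of them, let $T_p(a_0)$ be defined in the same way, except that it leaves $O_{a_0}$ after $h$ edges and traverses the later cycles starting from the vertex $h$. On both trails, the vertex visited at time $\tau$ is given by \eqref{time}, where $O_a$ is the cycle being traversed.

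\begin{lemma}\label{trail}
Suppose that $T_p$ or $T_p(a_0)$ visits the same vertex at times $\tau<\tau'<\tau+N$. Then $p\geq4$, both times are odd, and $\tau'-\tau\in\{N-4,N-8\}$. The value $N-8$ occurs only for $T_p(a_0)$ with $p\geq6$.
\end{lemma}
\begin{proof}
By \eqref{time}, both times are odd and belong to distinct cycles $O_a$ and $O_{a'}$, with $\tau'-\tau\equiv a-a'\pmod N$. No complete cycle is traversed between the two times. Hence $a'-a=4$, unless $O_{a_0}$ lies in between, in which case $a'-a=8$.
\end{proof}

\begin{theorem}\label{odd}
Let $m\geq4$ be even and $n\geq3$ be odd. If \eqref{nec} holds, then $K_m[n]$ decomposes into $k$-paths.
\end{theorem}
\begin{proof}
Let $K$ be the largest multiple of $k$ not exceeding $\Delta$, and set $R=\Delta-K$. Then $K\geq k$ and $R<\Delta/2<h$. If $R=3$, $h$ is even and $K\geq2k$, we replace $K$ by $K-k$; the new remainder is $R=k+3\leq(\Delta+3)/2\leq h$. In any case,
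\begin{equation}\label{room}
R\leq h\qquad\text{and}\qquad k\leq K=N-n-R\leq N-3-R.
\end{equation}

We decompose $K_m[n]$ into $h$ paths of length $K$ and a trail $T$ of length $hR$. Since $k$ divides both $K$ and $h\Delta$, each of these can be cut into consecutive pieces of length $k$. It then suffices to check that the pieces of $T$ are paths. We split the proof into three cases.

\paragraph{Case 1. $R$ is even.}
Let $S=D\setminus\{1,3,\ldots,R-1\}$. By Lemma \ref{sym}, the translates of $Z_S$ decompose the complement of $B_R$ in $K_m[n]$ into $h$ paths of length $K$. Take $T=T_R$. By Lemma \ref{trail}, a repetition at distance less than $N$ needs $R\geq4$, and has distance $N-4$. This exceeds $k$ by \eqref{room}.

\paragraph{Case 2. $R\geq3$ and $h$ are both odd.}
Here $k$ is odd, since it divides $h\Delta$, whereas $K$ is even. Therefore $k\leq K/2<h$. Let $S=D\setminus(\{2\}\cup\{1,3,\ldots,R-2\})$, so that $Z_S$ has length $K-1$. Its first step is at least $3$, so by Lemmas \ref{alt} and \ref{sym} it avoids the vertex $2$. For each odd $x\in\Z_N$, we extend $Z_S+x$ by the edge $\{x,x+2\}$. As $h$ is odd, these $x$ form a complete set of residues modulo $h$.

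The edges not yet used are those of $B_{R-1}$ and of the cycle $(0,2,4,\ldots,N-2)$. Let $T$ consist of $T_{R-1}$ followed by this cycle. An even vertex $y\in[0,N-2]$ is visited $N-y$ steps before the end of $T_{R-1}$ and $y/2$ steps after it, and $0$ is visited once more after $h$ steps. These visits are at least $h>k$ steps apart. Repetitions within $T_{R-1}$ are dealt with as in Case~1.

\paragraph{Case 3. $R$ is odd, and either $h$ is even or $R=1$.}
Let $S=D\setminus\{1,3,\ldots,R\}$. One of the cycles decomposing $B_{R+1}$ is $O_{a_0}$, where $a_0=-1$ if $R\equiv1\pmod4$, and $a_0=1$ otherwise. Take $T=T_{R+1}(a_0)$; when $R=1$, this is meant to be the path $(0,1,\ldots,h)$, whatever the parity of $h$.

By Lemma \ref{trail} and \eqref{room}, a piece of $T$ can repeat a vertex only if $R\geq5$ and $k\geq N-8$, that is, only if $k=N-8$. But then $k$ is even, so each piece begins and ends at an even time, and its odd times are at most $k-2$ apart. Hence all pieces are paths.

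The edges of $B_{R+1}$ not in $T$ are the last $h$ edges of $O_{a_0}$. Direct them along $O_{a_0}$. By \eqref{time}, their tails form a complete set $X$ of residues modulo $h$. The edge with tail $x$ has head $x+1$ if $a_0=-1$, and head $x+3$ or $x-1$ if $a_0=1$. Suppose that $Z$ is an $S$-symmetric path which avoids $1$ when $a_0=-1$, and avoids both $3$ and $-1$ when $a_0=1$. Then, for each $x\in X$, we extend $Z+x$ by the edge with tail $x$. By Lemma \ref{sym}, this gives the required $h$ paths of length $K$. It is left to find $Z$.

If $a_0=-1$, take $Z=Z_S$. It begins with $0,2$, so it avoids $1$ by Lemmas \ref{alt} and \ref{sym}.

If $a_0=1$ and $R\geq7$, take $Z=Z_S$ again. Here $4\mid m$, since $h$ is even, and so $6\in S$. The defining sequence of $Z_S$ omits $1,3,5,7$. Hence it has $\delta_1=2$, $\delta_2\in\{4,6\}$ and $\delta_3\geq\delta_2+2$. It follows that $c_1=2$, $c_2\leq-2$ and $c_3\geq4$, and $Z_S$ avoids $3$ and $-1$.

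Finally, let $R=3$. By the choice of $K$, we have $k=K=\Delta-3$, so $k$ divides $3h$. Since $k<2h$, either $3h=2k$ or $3h\geq3k$. These give $(m-4)n=12$ and $(m-2)n\leq6$, respectively, so $(m,n)$ is $(8,3)$ or $(4,3)$. We take the symmetric path whose first half is
\[
\begin{array}{ll}
(0,6,1,5,22,20,9,19,4) & \text{in $\Z_{24}$, where $S=\{2,4,5,6,7,9,10,11\}$},\\
(0,2,7) & \text{in $\Z_{12}$, where $S=\{2,5\}$}.
\end{array}
\]
In both cases the listed vertices are distinct modulo $h$, and none is congruent to $3$ or $-1$ modulo $h$.
\end{proof}

\begin{ex}
Let $(m,n,k)=(4,3,6)$, so that $h=6$, $R=3$ and $a_0=1$. The trail $T$ is cut into the paths
\[
(0,11,2,1,4,3,6),\qquad(6,5,8,7,10,9,0),\qquad(0,3,2,5,4,7,6).
\]
The rest of $O_1$ is $(6,9,8,11,10,1,0)$, and $Z=(0,2,7,1,8,6)$. The other six paths are
\[
\begin{array}{lll}
(9,6,8,1,7,2,0), & (8,9,11,4,10,5,3), & (11,8,10,3,9,4,2),\\
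(10,11,1,6,0,7,5), & (1,10,0,5,11,6,4), & (0,1,3,8,2,9,7).
\end{array}
\]
\end{ex}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Necessity was shown in the introduction. By Theorem \ref{known}, we may assume that $n\geq2$, and that either $m\geq6$, or $m=4$ and $n$ is odd. The result then follows from Theorem \ref{even} if $\Delta$ is even, and from Theorem \ref{odd} if $\Delta$ is odd.
\end{proof}

\section{Conclusions and further remarks}
We have determined all triples $(m,n,k)$ for which $K_m[n]$ decomposes into $k$-paths (Theorem \ref{main}). For even degree, the paths come almost always from slow Hamilton decompositions (Section \ref{sec:slow}), which also allow their lengths to be prescribed, in any multiplicity (Theorem \ref{lengths}). For odd degree, they come from the translates of one symmetric path together with a single trail (Section \ref{sec:odd}).

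The full analogue of Bryant's theorem for $^\lambda K_m[n]$ is not proved here. When the degree is even and $m\geq6$, it remains to deal with lists having an entry between $mn-7$ and $mn-1$. For a fixed length and $\lambda=1$ we handled this range by means of \eqref{arith}, but that argument does not carry over to $\lambda>1$. When the degree is odd, a list must have at least $mn/2$ entries, and it would be interesting to know whether this is the only further restriction.

\end{document}
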